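\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\res}{\lambda_{\mathrm{res}}}
\newcommand{\tree}{\lambda_{\mathrm{tree}}}

\title{Approximating the Euclidean plane by effective resistances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coppersmith, Doyle, Raghavan and Snir showed in 1993 that finite subsets of the Euclidean plane cannot be approximated within a bounded factor by the effective resistances of electrical networks. We determine the growth of the best possible factor up to logarithmic terms: for $n$ points it lies between $c\sqrt n/(\log n)^{11}$ and $C\sqrt n$ in the worst case. The lower bound comes from a separator theorem. If the $n$ vertices of a simply connected complex carry a resistance metric in which adjacent vertices are at distance at most one, then there is a connected balanced separator of polylogarithmic resistance diameter. The network is arbitrary, and nothing is assumed about the volume growth of its balls. It follows that, on every such complex, resistance metrics approximate the graph distance no better than tree metrics do, up to a polylogarithmic factor.
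\end{abstract}

\section{Introduction}

We first fix the setting. A {\it network} is a finite set $V$ together with symmetric conductances $c_{xy}\geq0$, $x\neq y$, such that the pairs with $c_{xy}>0$ form a connected graph. Its energy form and effective resistance are
\[
\E(f,g):=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))(g(x)-g(y)),\qquad
R(x,y):=\max_{\E(f)>0}\frac{|f(x)-f(y)|^2}{\E(f)},
\]
where $\E(f):=\E(f,f)$. The function $R$ is a metric, and a metric which arises in this way is called a {\it resistance metric}. The restriction of a resistance metric to a subset is again one, so auxiliary vertices may be used freely. In particular every {\it tree metric}, meaning the distance on a subset of the vertices of a tree with positive edge lengths, is a resistance metric.

For a finite metric space $(V,d)$, let $\res(V,d)$ be the infimum of those $\lambda$ for which some resistance metric $R$ on $V$ satisfies
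\begin{equation}\label{distortion}
\lambda^{-1}d(x,y)\leq R(x,y)\leq d(x,y),\qquad\forall x,y\in V.
\end{equation}
Define $\tree(V,d)$ in the same way using tree metrics. If $V$ has $n\geq2$ points, then a minimum spanning tree shows that
\begin{equation}\label{trivial}
\res(V,d)\leq\tree(V,d)\leq n-1.
\end{equation}

The problem of approximating a metric as at (\ref{distortion}) goes back to Coppersmith, Doyle, Raghavan and Snir, \cite{CDRS}. They gave a memoryless randomised algorithm for the $k$-server problem which is $k$-competitive on every resistance metric, and hence $\lambda k$-competitive whenever (\ref{distortion}) holds. On a circle one can take $\lambda=2$. This is in contrast with tree metrics, for which Rabinovich and Raz, \cite{RR}, proved that $n$ equally spaced points on a circle require distortion of order $n$. It is also shown in \cite{CDRS} that no constant $\lambda$ works for all finite subsets of the Euclidean plane. This leaves the question of how large the distortion of the plane actually is. We are not aware of an earlier determination of its growth exponent, or of an upper bound better than (\ref{trivial}).

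We prove here that the exponent is $1/2$. The upper bound is a short construction, and the work is in the lower bound, which already holds for the square grid. Resistances in the grid with unit conductances grow logarithmically, but an approximating network need not resemble that one. It may have long edges and conductances of widely different sizes, and the current between two neighbouring points need not stay near them. Moreover, when $\lambda$ is a power of $n$, condition (\ref{distortion}) gives no useful doubling property for resistance balls.

Our main tool is designed for this situation. We show that {\it every} resistance space with $n$ points can be partitioned into small cells in such a way that the squared oscillations of any function around the cells sum to at most a polylogarithmic multiple of its energy. This allows us to replace the network by an extremal length problem on the cells, of the kind introduced by Cannon, \cite{Cannon}, and Schramm, \cite{Schramm}. To that problem we apply a version of the hole-filling technique of Widman, \cite{Widman}. Planarity enters only through simple connectivity, and so the conclusion applies to all simply connected complexes.

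Two things are not settled. A polylogarithmic gap remains between our bounds for the plane. Also, our upper bound uses the geometry of the plane, and we do not improve (\ref{trivial}) for general metric spaces.

Sections \ref{sepstate} and \ref{diststate} contain the statements, and Section \ref{prelim} collects the facts about networks and separators that we need. The partition is constructed in Section \ref{oscproof}, the separator theorem is proved in Section \ref{sepproof}, and the distortion bounds are proved in Section \ref{distproof}. Section \ref{examples} gives examples. The letters $c$ and $C$ denote positive constants which may change from line to line, and which are absolute unless stated otherwise.

\section{Statement of separator results}\label{sepstate}

We call a finite connected graph $G$ {\it triangulated} if the edge set of each of its cycles is a sum modulo 2 of triangles of $G$. The one-skeleton of any finite simply connected simplicial complex has this property. There is no restriction on the degrees. A set of vertices is called connected if it is non-empty and induces a connected subgraph.

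\begin{thm}\label{septhm}
Let $G$ be a triangulated graph whose vertex set $V$ has $n\geq2$ elements. Let $R$ be any resistance metric on $V$ such that $R(x,y)\leq1$ for every edge $xy$ of $G$. Then, for every probability measure $\mu$ on $V$, there is a connected set $S\subseteq V$ such that each component of $G-S$ has measure at most $1/2$, and
\[
R(x,y)\leq C(\log n)^{11},\qquad\forall x,y\in S.
\]
\end{thm}

\begin{rem}
The edges of the network defining $R$ need have no relation to the edges of $G$. We have not tried to optimise the exponent $11$. It cannot be taken below $1$, see Section \ref{lattice}.
\end{rem}

The analytic part of the proof does not involve $G$, and we state it separately. For $P\subseteq V$ and $f:V\to\mathbb{R}$, write
\[
P^+:=\{z\in V:\ R(z,x)\leq1\text{ for some }x\in P\},\qquad
\osc(f,P):=\max_Pf-\min_Pf.
\]

\begin{thm}\label{oscthm}
For every network on a set $V$ of $n\geq2$ points, there are a partition $\cP$ of $V$ and a number $1\leq\Lambda\leq C(\log n)^{10}$ such that each set $P^+$, $P\in\cP$, has resistance diameter at most $\Lambda$, and
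\begin{equation}\label{bessel}
\sum_{P\in\cP}\osc(f,P^+)^2\leq\Lambda\,\E(f),\qquad\forall f:V\to\mathbb{R}.
\end{equation}
\end{thm}

\section{Statement of distortion results}\label{diststate}

The question discussed in the introduction is the case $\alpha=1$ of the next theorem. Its two halves are proved in Section \ref{distproof} as Propositions \ref{lower} and \ref{upper}.

\begin{thm}\label{planethm}
Fix $\alpha\in(0,1]$, and let $d_\alpha(x,y):=|x-y|^\alpha$. There are constants $c,C$, depending only on $\alpha$, such that
\[
\frac{c\,n^{\alpha/2}}{(\log n)^{11}}\ \leq\ \sup_{V\subseteq\mathbb{R}^2,\ |V|=n}\res(V,d_\alpha)\ \leq\ C\,n^{\alpha/2},\qquad\forall n\geq2.
\]
\end{thm}

For triangulated graphs, we can identify the distortion of each individual space.

\begin{thm}\label{treethm}
If $d$ is the graph distance on the vertex set $V$ of a triangulated graph with $n\geq2$ vertices, then
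\[
\res(V,d)\leq\tree(V,d)\leq C(\log n)^{11}\res(V,d).
\]
\end{thm}

\begin{rem}
The tree in the proof is obtained by breadth-first search. For triangulated graphs, a network whose distortion is optimal up to a polylogarithmic factor can therefore be found in polynomial time.
\end{rem}

\section{Networks and separators}\label{prelim}

We use the following standard facts about networks, for which see \cite{Kigami}, Chapter 2, and \cite{LP}, Chapters 2 and 4. Put $c_x:=\sum_{z\neq x}c_{xz}$. The definition of $R$ gives
\begin{equation}\label{basic}
|f(x)-f(y)|^2\leq R(x,y)\E(f),\qquad\text{and in particular}\qquad c_x\geq R(x,y)^{-1}\quad(y\neq x).
\end{equation}
For each $W\subseteq V$ there is a unique network on $W$, the {\it trace}, whose resistance metric is the restriction of $R$. The energy of $f|_W$ in the trace is at most $\E(f)$. The trace on $V\setminus\{x\}$ has conductances
\begin{equation}\label{starmesh}
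c_{yz}+c_{xy}c_{xz}/c_x.
\end{equation}
Foster's theorem, \cite{Foster}, states that
\begin{equation}\label{foster}
\sum_{\{x,y\}}c_{xy}R(x,y)=|V|-1.
\end{equation}

Given a root $o\in V$ and a vertex $y\neq o$, the function
\begin{equation}\label{potential}
u_y(z):=\tfrac12\big(R(y,z)+R(o,y)-R(o,z)\big)
\end{equation}
is the potential of a unit current from $o$ to $y$. That is, $\E(u_y,\varphi)=\varphi(o)-\varphi(y)$ for every $\varphi$. By the triangle inequality $u_y$ is non-negative and 1-Lipschitz for $R$, and it satisfies $u_y(y)=0$ and $u_y(o)=R(o,y)$. Taking $\varphi$ to be the indicator of a vertex gives
\begin{equation}\label{harmonic}
\sum_{z\neq y}c_{yz}u_y(z)=1,\qquad\qquad c_xu_y(x)=\sum_{z\neq x}c_{xz}u_y(z)\quad(x\neq o,y).
\end{equation}
Since (\ref{potential}) involves only $R$, these identities also hold in the trace on any set containing $o$ and $y$. Finally, if $a<b$ and $\varphi=(u_y\vee a)\wedge b$, then a comparison of each term in the energy gives
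\begin{equation}\label{slab}
\E(\varphi)\leq\E(u_y,\varphi)\leq b-a.
\end{equation}

For the rest of this section, $G$ is a triangulated graph with vertex set $V$, and $\mu$ is a probability measure which gives no set measure exactly $1/2$. By a {\it separator} we always mean a connected set $S$ such that every component of $G-S$ has measure less than $1/2$. For $A\subseteq V$, let $\partial A$ be the set of vertices outside $A$ which have a neighbour in $A$. Part (i) of the next lemma is well known, and its proof is that of Babson and Benjamini, \cite{BB}, and Tim\'ar, \cite{Timar}. Part (ii) is a form of the Hex lemma.

\begin{lem}\label{topology}
{\rm (i)} If $U$ and $V\setminus U$ are connected, then so is $\partial U$.\\
{\rm (ii)} For every $A\subseteq V$, some component of $A$ or of $V\setminus A$ is a separator.\\
{\rm (iii)} Any two separators intersect.
\end{lem}
\begin{proof}
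As $G$ is triangulated, a set $F$ of edges which meets every triangle in an even number of edges also meets every cycle in an even number of edges.

(i) Suppose that $\partial U$ has at least two components, and let $F$ be the set of edges from $U$ to one of them. Every triangle has zero or two edges in $F$. Take an edge of $F$ and an edge from $U$ to another component of $\partial U$, and join their ends by a path in $U$ and a path in $V\setminus U$. The resulting cycle has exactly one edge in $F$, which is impossible.

(ii) Contract each component of $A$ and of $V\setminus A$ to a node, and consider the resulting simple graph. A triangle of $G$ meets at most two nodes, and so has zero or two edges in the set $F$ of edges between two given nodes. A cycle of the contracted graph would lift to a cycle of $G$ with exactly one edge in such a set $F$. The contracted graph is therefore a tree. A weighted tree has a node whose removal leaves parts of at most half the total weight, and this node is a separator.

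(iii) Suppose that $S$ and $S'$ are disjoint separators. Then $S'$ lies in a component $Z$ of $G-S$. The set $V\setminus Z$ is connected, avoids $S'$, and has measure greater than $1/2$. This contradicts the fact that $S'$ is a separator.
\end{proof}

The next lemma says that a separator can be diverted around a set which does not contain one.

\begin{lem}\label{divert}
If $A\subseteq V$ contains no separator and $S$ is a separator, then $(S\setminus A)\cup\partial A$ contains a separator.
\end{lem}
\begin{proof}
By Lemma \ref{topology}, some component $W$ of $V\setminus A$ is a separator, and $S$ meets $W$. Let $U_1,\dots,U_k$ be the components of $G-W$ which meet $S$. Each has measure less than $1/2$ and has connected complement, so each $\partial U_i$ is connected. We also have $\partial U_i\subseteq W\cap\partial A$, because a vertex outside $W$ with a neighbour in $W$ belongs to $A$. Set
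\[
S':=(S\cap W)\cup\partial U_1\cup\dots\cup\partial U_k\ \subseteq\ (S\setminus A)\cup\partial A.
\]
Consider a path in $S$ between two points of $S\cap W$. Each of its excursions from $W$ stays in a single $U_i$, and can be replaced by a path in $\partial U_i$. Furthermore, each $\partial U_i$ meets $S\cap W$. Hence $S'$ is connected. A component of $G-S'$ which meets some $U_i$ is contained in $U_i$, and any other component avoids $S$. In both cases it has measure less than $1/2$.
\end{proof}

\section{Proof of the oscillation inequality}\label{oscproof}

In this section we prove Theorem \ref{oscthm}. Fix a root $o$ and put $h:=R(o,\cdot)$. Balls are closed and are taken in the metric $R$. For $s\geq1$, call a set $Y\subseteq V$ an {\it $s$-shell} if
\[
\osc(h,Y)\leq4\qquad\text{and}\qquad\min_Yh\geq s/2+3.
\]
By (\ref{potential}), we then have
\begin{equation}\label{shell}
\big|u_y(z)-\tfrac12R(y,z)\big|\leq2,\qquad\forall y,z\in Y.
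\end{equation}
Thus, within a shell, the distance from a point is harmonic up to a bounded error. As a result, an {\it additive} gap between distances gives information about conductances. This is what takes the place of a doubling assumption.

\begin{lem}\label{gap}
Let $x,y$ be distinct points of an $s$-shell $Y$ with $R(x,y)\leq s$, and let $c$ denote the conductances of the trace on a set $W\supseteq\{o,x,y\}$. If
\[
F\subseteq\{o\}\cup\{z\in W\cap Y:\ R(y,z)\geq s+10\},
\]
then
\[
\sum_{z\in W\setminus(F\cup\{x\})}c_{xz}\ \geq\ \frac{2c_x}{s+6}\ \geq\ \frac{2}{s(s+6)}.
\]
\end{lem}
\begin{proof}
By (\ref{shell}) and the identity $u_y(o)=h(y)$, we have $u_y(x)\leq s/2+2$, while $u_y\geq s/2+3$ on $F$. As $u_y\geq0$, it follows from (\ref{harmonic}) that
\[
(s/2+2)\,c_x\geq(s/2+3)\sum_{z\in F}c_{xz}.
\]
This rearranges to the first inequality, and the second follows from (\ref{basic}).
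\end{proof}

We deduce that, within a shell, a few steps of length $s$ lead only to a small number of balls of radius slightly more than $s$. For $z\in Y$, let $N_k(z,s)$ be the set of endpoints of sequences $z=z_0,z_1,\dots,z_k$ in $Y$ with $R(z_{i-1},z_i)\leq s$ for each $i$.

\begin{lem}\label{steps}
If $Y$ is an $s$-shell, then $N_2(z,s)$ is covered by at most $(s+6)^2$ balls of radius $s+10$ with centres in $Y$. If $Y$ is an $(s+10)$-shell, then $N_3(z,s)$ is covered by at most $(s+16)^4$ balls of radius $s+20$ with centres in $Y$.
\end{lem}
\begin{proof}
Let $T$ be a maximal subset of $N_2(z,s)$ which contains $z$ and has all mutual distances at least $s+10$. For the first claim it is enough to bound $|T|$. Write $\tilde c$ for the conductances of the trace on $T\cup\{o\}$, and put $p:=2/(s+6)$.

Let $y\in T\setminus\{z\}$, and choose $x\in Y$ within distance $s$ of both $y$ and $z$. Then $x\notin T\cup\{o\}$. In the trace on $T\cup\{o,x\}$, Lemma \ref{gap} with $F=(T\setminus\{y\})\cup\{o\}$ gives $c_{xy}\geq pc_x$. In the same way, $c_{xz}\geq pc_x$. Removing $x$ by (\ref{starmesh}) and using (\ref{basic}), we obtain
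\[
\tilde c_{zy}\geq p^2c_x\geq p^2/s.
\]
Also $u_z(y)\geq s/2$, by (\ref{shell}). The first identity of (\ref{harmonic}) now shows that $(|T|-1)p^2/2\leq1$, and hence $|T|\leq(s+6)^2$.

For the second claim, note that $N_3(z,s)\subseteq\bigcup_{y\in T}N_2(y,s+10)$, and apply the first claim with $s+10$ in place of $s$.
\end{proof}

We now construct the partition. Set
\[
L:=\lfloor\log_2n\rfloor+1,\qquad M:=8L(L+6)+3.
\]
The first cell is $P_0:=\{h<M\}$. For each integer $m\geq M$, let
\[
A_m:=\{m\leq h<m+1\},\qquad Y_m:=\{m-1\leq h\leq m+2\}.
\]
We consider only those $m$ for which $A_m$ is non-empty. Then $Y_m$ is an $s$-shell for every $s\in[1,L+20]$. Among all covers of $A_m$ by balls with centres in $Y_m$ and integer radii $r_i\geq0$, choose one which minimises the cost $\sum_i2^{r_i}$. The cover by balls of radius zero costs at most $n$, so every radius in the chosen cover is at most $L-1$.

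Assign each point of $A_m$ to one ball of this cover which contains it. The points assigned to a given ball form a cell, if there are any. These cells, for all $m$, together with $P_0$ make up $\cP$. A cell $P\subseteq A_m$ which comes from a ball of centre $x_P$ and radius $r-1$ is said to have {\it type} $(m,r)$. In this case $1\leq r\leq L$ and
\begin{equation}\label{cell}
P^+\subseteq\{z\in Y_m:\ R(x_P,z)\leq r\}.
\end{equation}

\begin{lem}\label{overlap}
Let $a\in Y_m$ and $1\leq r\leq L$. There are at most $CL^4$ cells $P$ of type $(m,r)$ for which $P^+\cup\{x_P\}$ contains a point within distance $r+10$ of $a$.
\end{lem}
\begin{proof}
For each such cell, the part of the corresponding ball which lies in $A_m$ is contained in $N_3(a,r+10)$, taken in the shell $Y_m$. By Lemma \ref{steps}, we may replace all these balls by at most $(r+26)^4$ balls of radius $r+30$, and still have a cover of $A_m$. If there are $k$ such cells, then minimality of the cost gives $k2^{r-1}\leq(r+26)^42^{r+30}$.
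\end{proof}

\begin{propn}\label{weak}
For every $f:V\to\mathbb{R}$ and $t>0$,
\[
\#\{P\in\cP\setminus\{P_0\}:\ \osc(f,P^+)\geq2t\}\leq CL^9\E(f)/t^2.
\]
\end{propn}
\begin{proof}
Suppose that there are $N\geq1$ such cells. For each of them choose $y_P\in P^+$ with $|f(y_P)-f(x_P)|\geq t$. At least $N/(LM)$ of these cells have a common value of $r$ and a common residue of $m$ modulo $M$. Among those, say that two cells $P,Q$ with the same value of $m$ are in conflict if the pairs $\{x_P,y_P\}$ and $\{x_Q,y_Q\}$ are at distance less than $r+10$. By Lemma \ref{overlap}, each cell is in conflict with at most $CL^4$ others. A greedy choice therefore gives a family without conflicts, whose size $q$ satisfies
\begin{equation}\label{qlower}
q\geq cN/L^7.
\end{equation}

The $2q$ points $x_P,y_P$ of this family are distinct, and differ from $o$. We work in the trace on the set consisting of these points and $o$. Call an edge of the trace {\it long} if it is incident to $o$, or if it joins points belonging to different values of $m$. The values of $h$ at the ends of a long edge differ by at least $M-3$. So, by (\ref{foster}), the long edges have total conductance at most $2q/(M-3)$.

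Let $\eta_P$ be the total conductance of the long edges at $x_P$. Then $\sum_P\eta_P\leq4q/(M-3)$, and hence at least $q/2$ cells of the family satisfy
\[
\eta_P\leq\frac{8}{M-3}=\frac1{L(L+6)}.
\]
For such a cell, apply Lemma \ref{gap} with $x=x_P$, $y=y_P$ and $s=r$, taking $F$ to consist of the points of the other pairs with the same value of $m$. This gives $c_{x_Py_P}+\eta_P\geq2/(L(L+6))$, and so $c_{x_Py_P}\geq1/(L(L+6))$. Consequently
\[
\E(f)\geq\frac q2\cdot\frac{t^2}{L(L+6)},
\]
which together with (\ref{qlower}) proves the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oscthm}]
By (\ref{cell}) and the definition of $P_0$, every set $P^+$ has diameter at most $2M+2$. In particular, $\osc(f,P_0^+)^2\leq(2M+2)\E(f)$ by (\ref{basic}). By Proposition \ref{weak}, the $i$th largest of the remaining terms in (\ref{bessel}) is at most $CL^9\E(f)/i$. There are at most $n$ of these terms, so their sum is at most $CL^{10}\E(f)$.
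\end{proof}

\section{Proof of the separator theorem}\label{sepproof}

Let $G$, $R$ and $\mu$ be as in Theorem \ref{septhm}. We may assume that no set has measure exactly $1/2$, because such measures are dense and there are only finitely many candidates for $S$. Take $\cP$ and $\Lambda$ from Theorem \ref{oscthm}, and put $K:=10\Lambda$. The hypothesis on $R$ is used in the following form: if $x\in P$, then every neighbour of $x$ in $G$ lies in $P^+$.

For a weight $w:\cP\to[0,\infty)$ and a set $S\subseteq V$, let
\[
w[S]:=\sum_{P\in\cP:\ P\cap S\neq\emptyset}w(P).
\]
Note that each cell is counted once, however often $S$ visits it. Call $w$ {\it admissible} if $w[S]\geq1$ for every separator $S$. The constant weight 1 is admissible, and from now on $w$ denotes an admissible weight which minimises $\sum_Pw(P)^2$. It is not identically zero, since $V$ is a separator. Also $w\leq1$, since $w\wedge1$ is admissible.

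We first show that the mass of $w$ grows geometrically across the level sets of a potential, for as long as they enclose no separator.

\begin{lem}\label{growth}
Let $u$ be any function of the form (\ref{potential}), and let $m(t)$ be the sum of $w(P)^2$ over the cells $P\subseteq\{u\leq t\}$. If $\{u\leq t+2K\}$ contains no separator, then
\[
m(t+3K)\geq4m(t).
\]
\end{lem}
\begin{proof}
Write $m:=m(t+3K)$. Let $\varphi_1$ and $\varphi_2$ be the truncations of $u$ to the intervals $[t,t+K]$ and $[t+K,t+2K]$ respectively, and put $\omega_i(P):=\osc(\varphi_i,P^+)$. Since $u$ is 1-Lipschitz, we have $\osc(u,P^+)\leq K$. A cell with $\omega_i(P)>0$ is therefore contained in $\{u\leq t+3K\}$. By (\ref{bessel}), (\ref{slab}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_P\omega_i(P)^2\leq\Lambda K,\qquad\sum_Pw(P)\omega_i(P)\leq\sqrt{m\Lambda K},\qquad i=1,2.
\end{equation}

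If a cell $P$ meets $\partial\{u\leq a\}$, then $\min_{P^+}u\leq a<\max_{P^+}u$. Hence
\[
\int_t^{t+K}w[\partial\{u\leq a\}]\,da\leq\sum_Pw(P)\omega_1(P),
\]
and we can fix $a\in[t,t+K]$ such that the set $A:=\{u\leq a\}$ satisfies
\begin{equation}\label{ell}
\ell:=w[\partial A]\leq\sqrt{m\Lambda/K}.
\end{equation}

Call a cell {\it inner} if it is contained in $\{u\leq t\}$, and define
\[
w'(P):=w(P)\mathbf{1}_{\{P\text{ is not inner}\}}+\frac{\ell}{K}\,\omega_2(P).
\]
We claim that $w'$ is admissible. Let $S$ be a separator. If $S$ meets no inner cell, then $w'[S]\geq w[S]\geq1$. Otherwise $S$ has a point where $u\leq t$. By hypothesis it also has a point where $u>t+2K$. Join these points by a path in $S$. Each edge of the path lies in $P^+$ for some cell $P$ which meets $S$. The intervals $[\min_{P^+}u,\max_{P^+}u]$ of the cells meeting $S$ thus cover $[t+K,t+2K]$, and so $\omega_2[S]\geq K$. No cell meeting $S\setminus A$ is inner, and therefore
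\[
w'[S]\geq w[S\setminus A]+\ell\geq w[(S\setminus A)\cup\partial A]\geq1.
\]
The last inequality holds by Lemma \ref{divert}, as $A$ contains no separator. This proves the claim.

By the minimality of $w$, followed by (\ref{cs}) and (\ref{ell}),
\[
m(t)\leq\frac{2\ell}{K}\sum_Pw(P)\omega_2(P)+\frac{\ell^2}{K^2}\sum_P\omega_2(P)^2
\leq\Big(\frac{2\Lambda}{K}+\frac{\Lambda^2}{K^2}\Big)m\leq\frac m4.\qedhere
\]
\end{proof}

We apply this at an extreme point of the support of $w$, where such growth is impossible.

\begin{proof}[Proof of Theorem \ref{septhm}]
For a vertex $z$, write $w(z)$ for the weight of the cell containing it, and let $L=\lfloor\log_2n\rfloor+1$ as before. Among all pairs of vertices of positive weight, not necessarily distinct, choose $x,x'$ to maximise
\[
\Psi(x,x'):=R(x,x')+8K\log_2w(x)+8K\log_2w(x').
\]
We claim that $D:=R(x,x')\leq6KL$.

Suppose not, and let $u(z):=\frac12(R(x,z)+D-R(x',z))$. This is the function (\ref{potential}) for the vertex $x$ and the root $x'$. The sets $\{u\leq3KL\}$ and $\{D-u\leq3KL\}$ are disjoint, so by Lemma \ref{topology}(iii) one of them contains no separator. Exchanging $x$ and $x'$ replaces $u$ by $D-u$, and so we may assume that it is the first.

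The cell containing $x$ lies in $\{u\leq K\}$, which gives $m(K)\geq w(x)^2$. Applying Lemma \ref{growth} with $t=K+3Ki$, for $i=0,\dots,L-1$, we obtain
\begin{equation}\label{masslower}
m(K+3KL)\geq4^Lw(x)^2.
\end{equation}
On the other hand, if $w(z)>0$, then $\Psi(z,x')\leq\Psi(x,x')$. Since $u$ is 1-Lipschitz and $u(x')=D$, this implies that
\[
8K\log_2\frac{w(z)}{w(x)}\leq D-R(z,x')\leq u(z).
\]
Thus $w(z)^2\leq2^Lw(x)^2$ whenever $u(z)\leq4KL$, and so $m(K+3KL)\leq n2^Lw(x)^2$. As $2^L>n$, this contradicts (\ref{masslower}), and the claim follows.

Because $w\leq1$, the claim shows that the maximum of $\Psi$ is at most $6KL$. Let $H:=\{z:\ w(z)\geq1/n\}$. For $z,z'\in H$ we then have
\[
R(z,z')\leq6KL+16K\log_2n\leq22KL\leq C(\log n)^{11}.
\]
There are at most $n$ cells, so admissibility forces every separator to meet $H$. By Lemma \ref{topology}(ii), some component of $H$ is a separator, and this is the required set $S$.
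\end{proof}

\section{Proof of distortion bounds}\label{distproof}

We shall use Theorem \ref{septhm} with $\mu$ uniform on three distinct vertices. No component of $G-S$ can then contain two of the three, and so $S$ meets every path which joins two of them.

\begin{propn}\label{lower}
Let $V=\{1,\dots,s\}^2$, where $s\geq2$, and let $\alpha\in(0,1]$. Then
\[
\res(V,d_\alpha)\geq cs^\alpha/(\log s)^{11}.
\]
\end{propn}
\begin{proof}
Join two points of $V$ when their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. This gives a triangulated graph. If $R$ satisfies (\ref{distortion}) for $d_\alpha$, then Theorem \ref{septhm} applies to $R/2$. Take $\mu$ to be uniform on $(1,1)$, $(s,1)$ and $(1,s)$. The resulting set $S$ contains points $p,q,z$ with $p_2=1$, $q_1=1$ and $z_1+z_2=s+1$. Now
\[
|z-p|+|z-q|\geq(z_2-1)+(z_1-1)=s-1,
\]
so two points of $S$ are at Euclidean distance at least $s/4$. Therefore $\lambda^{-1}(s/4)^\alpha\leq C(\log s)^{11}$.
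\end{proof}

Passing to a subset cannot increase $\res$, and $\res\geq1$ always. The lower bound of Theorem \ref{planethm} thus follows on taking $s=\lfloor\sqrt n\rfloor$. We turn to the upper bound.

\begin{propn}\label{upper}
Let $\alpha\in(0,1]$. There is a constant $C$, depending only on $\alpha$, such that $\res(V,d_\alpha)\leq Cn^{\alpha/2}$ for every set $V$ of $n\geq2$ points in $\mathbb{R}^2$.
\end{propn}
\begin{proof}
In this proof the constants may depend on $\alpha$. Translate $V$ into a square $[0,2^{k_1})^2$, and choose $k_0$ so that distinct points of $V$ are at distance at least $10\cdot2^{k_0}$. The vertices of our network are the half-open dyadic squares which meet $V$ and have side $2^k$, for $k_0\leq k\leq k_1$. We join a square of side $2^k$ to its parent (if $k<k_1$), and to each vertex of the same size whose closure meets its closure. These edges are given conductance $2^{-k\alpha}$. Each point of $V$ is identified with the smallest square containing it.

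Let $x,y\in V$ be distinct, and put $D:=|x-y|$. Their squares of side $2^k$ are equal or adjacent as soon as $2^k\geq D$ or $k=k_1$. Summing the resistances along the path through the first such level gives $R(x,y)\leq CD^\alpha$.

For a bound in the other direction, consider the function
\[
f(Q):=\max\{0,\ D-\dist(x,Q)-\mathrm{side}(Q)\},
\]
where $\dist$ is Euclidean distance. The choice of $k_0$ gives $f(x)-f(y)\geq D/2$. A square $Q$ of side $2^k$ has at most nine edges to its parent and its neighbours, and $f$ changes by at most $4\cdot2^k$ along each of them. It does not change along any of them unless $2^k<D$ and $\dist(x,Q)\leq4D$. For each $k$, the number of vertices $Q$ satisfying these conditions is at most $\min\{n,CD^24^{-k}\}$. Hence
\[
\E(f)\leq C\sum_{k:\ 2^k\leq D/\sqrt n}n2^{k(2-\alpha)}+C\sum_{k:\ 2^k>D/\sqrt n}D^22^{-k\alpha}\leq Cn^{\alpha/2}D^{2-\alpha}.
\]
By (\ref{basic}), it follows that $R(x,y)\geq cn^{-\alpha/2}D^\alpha$. A constant multiple of the restriction of $R$ to $V$ now satisfies (\ref{distortion}) with $\lambda=Cn^{\alpha/2}$.
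\end{proof}

It remains to prove Theorem \ref{treethm}. The tree that we use is the layering tree of Chepoi and Dragan, \cite{CD}. The principle that small separators of triples make a graph tree-like is also known, see Berger and Seymour, \cite{BS}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{treethm}]
Only the second inequality needs proof. Suppose that $R$ satisfies (\ref{distortion}). By Theorem \ref{septhm}, there is a number $1\leq\Delta\leq C\lambda(\log n)^{11}$ with the following property. For any three distinct vertices, some set of $d$-diameter at most $\Delta$ meets every path joining two of them.

Fix a vertex $o$, and call $d(o,x)$ the level of $x$. Put two vertices in the same class if they have the same level $k$ and are joined by a path whose vertices all have level at least $k$. Let $x\neq y$ be in such a class, and take the set $S$ given above for $o,x,y$. It contains a vertex of level at least $k$, so all its vertices have level at least $k-\Delta$. It therefore meets a geodesic from $o$ to $x$ within distance $\Delta$ of $x$, and likewise for $y$. Thus $d(x,y)\leq3\Delta$.

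The neighbours at level $k-1$ of a class at level $k\geq1$ all lie in one class, which we call its parent. This makes the classes into a rooted tree. Let $t(x,y)$ be the distance in this tree between the classes of $x$ and $y$. Adjacent vertices lie in equal or adjacent classes, so $t\leq d$. Following geodesics from $x$ and $y$ towards $o$ until they reach a common class shows that $d\leq t+3\Delta$.

Finally, attach each vertex to its class by an edge of length $1/2$. The resulting tree metric is $\tau(x,y)=t(x,y)+1$ for $x\neq y$, and it satisfies $d/(3\Delta)\leq\tau\leq2d$. Hence $\tree(V,d)\leq6\Delta$.
\end{proof}

\section{Examples}\label{examples}

We finish with two examples which test the hypotheses and the exponents, and two consequences of the results.

\subsection{Cycles}

On the cycle of length $n$ with unit conductances, $R=d(1-d/n)$, where $d$ is the graph distance. Thus $\res\leq2$, whereas $\tree$ has order $n$ by \cite{RR}. Every connected separator for the uniform measure also has resistance diameter of order $n$. The topological assumption therefore cannot be removed from Theorem \ref{septhm} or from Theorem \ref{treethm}.

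The vertices of a regular polygon show in the same way that tree metrics need distortion of order $n$ for some subsets of the plane. By Theorem \ref{planethm}, allowing general networks lowers the worst-case exponent from $1$ to exactly $1/2$.

\subsection{The square lattice}\label{lattice}

Put unit conductances between nearest neighbours of $V=\{1,\dots,s\}^2$. It is standard that $R(x,y)$ is then comparable to $1+\log|x-y|$ for $x\neq y$, see \cite{LP}, Chapter 2. Every separator of the three corners used in Proposition \ref{lower} consequently has resistance diameter at least $c\log s$. So the exponent in Theorem \ref{septhm} cannot be less than one. The same network gives the right hand inequality in
\[
\frac{cs}{(\log s)^{11}}\leq\res(V,d_1)\leq\frac{Cs}{\log s}.
\]
In other words, no choice of conductances, long edges or auxiliary vertices improves on the plain lattice by more than a polylogarithmic factor.

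\subsection{Servers in the plane}

Combining Proposition \ref{upper} with the algorithm of \cite{CDRS} gives a memoryless randomised $k$-server algorithm which is $O(k\sqrt n)$-competitive on any $n$ points of the plane. Proposition \ref{lower} shows that the guarantee $\lambda k$ obtained from (\ref{distortion}) cannot be made smaller than $ck\sqrt n/(\log n)^{11}$ in general. This is a limit on that method of analysis, and not a lower bound for the $k$-server problem.

\subsection{Gaussian free fields}

The Gaussian free field $\phi$ of a network, pinned at one vertex, satisfies $\mathrm{Var}(\phi_x-\phi_y)=R(x,y)$. Fractional Brownian motion of index $\alpha/2$ on the plane has increment variances $|x-y|^\alpha$. By Theorem \ref{planethm}, when $0<\alpha\leq1$ these variances can be matched at any $n$ sites, within a factor $Cn^{\alpha/2}$, by those of a free field. On the square grid, no free field does better by more than a polylogarithmic factor, whatever the range of its interactions.

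\end{document}
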